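\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ex}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\tr}[1]{\mathrm{tr}\left\{#1\right\}}
\newcommand{\cov}[1]{\mathrm{cov}\left\{#1\right\}}
\newcommand{\nf}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\bzero}{\mathbf{0}}
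\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\hG}{\hat{\mathbf{G}}}\newcommand{\hg}{\hat{\mathbf{g}}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\rp}{\rho^{\mathrm{p}}}\newcommand{\ru}{\rho^{\mathrm{u}}}
\newcommand{\rd}{\rho^{\mathrm{d}}}\newcommand{\rt}{\rho^{\mathrm{t}}}
\newcommand{\ep}{\epsilon^{\mathrm{p}}}
\newcommand{\epo}{\varepsilon^{\mathrm{p}}}
\newcommand{\ealb}{\epsilon^{\mathrm{t,alb}}}
\newcommand{\eto}{\varepsilon^{\mathrm{t}}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Optimality of Orthogonal Pilot Reuse
for Massive MIMO Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of You, Gao, Xia, Ma, and Peng that
pilot reuse (PR) attains the minimum sum mean square error (MSE) of channel
estimation when terminals sharing a pilot have orthogonal covariance
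matrices. The proof takes the optimal filters for the contaminated and the
uncontaminated observation and applies each to the other observation. No
matrix inverses have to be compared or rearranged. The result is a stronger
statement: for every PR pattern, the excess MSE lies between zero and a
constant times the sum of the covariance inner products that the theorem
assumes to vanish. The same comparison gives the companion theorem on signal
detection and the converses of both theorems. For a uniform linear array, it
also gives asymptotic optimality under non-overlapping angles of arrival,
without an asymptotic eigendecomposition.
\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{assive} multiple-input multiple-output (MIMO) systems learn
their channels from uplink (UL) pilots \cite{Marzetta}. Training becomes
shorter if several user terminals (UTs) share a pilot, but the base station
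(BS) then observes only a noisy sum of their channels. Spatial correlation
can allow the BS to separate this sum.

You \emph{et al.} \cite{You} made this precise for pilot reuse (PR) within a
cell. Their main theorem \cite[Th.~1]{You} identifies the minimum of the sum
mean square error of channel estimation (MSE-CE), and shows that it is
attained if UTs sharing a pilot have orthogonal covariance matrices. Its
companion \cite[Th.~4]{You} says the same of a lower bound on the average MSE
of signal detection (MSE-SD), in both the UL and the downlink (DL).

In this paper, we derive both theorems from one observation. For a
\emph{fixed} linear filter, pilot interference simply adds its filtered power
to the error. Hence interference never helps. Conversely, the BS may always
use the filter designed for the interference-free case, and then it loses
only the interference power that passes through this filter. Under
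orthogonality, none passes.

\emph{Related Works and Our Contributions:}
The proof of \cite[Th.~1]{You} is already brief. It combines three matrix
facts: inversion reverses the semidefinite order; two positive semidefinite
matrices whose product has zero trace have zero product; and the resulting
commutation relation removes the interferers from a matrix inverse. The
textbook treatment also relies on an identity for this inverse
\cite[Lemma~B.6]{BHS}. Monotonicity of the error in the interference is proved
in \cite[Lemma~2]{Wennemo} by Woodbury's identity and order reversal. Earlier,
Yin \emph{et al.} \cite[Th.~1]{Yin} treated non-overlapping angles of arrival
(AoAs) through three lemmas on the asymptotic eigenspaces, followed by a
decomposition into orthogonal subspaces. The interference-free filter appears
there as a benchmark, and the picture of projecting away the interferers is
well known.

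Our proof of the main theorem, which is all of Appendix~\ref{app:ce}, needs
none of the three matrix facts and no subspace decomposition. It uses the
optimality of the Wiener filter and the scalar inequality
$(\lambda+s)^2\ge4\lambda s$. Bounding an optimum by a suboptimal filter is a
standard device. Our contribution is its two-sided use here, and the
resulting bound \eqref{eq:main}, which we have not found in the literature.
Necessity of orthogonality for channel estimation is known, and is stated for
two UTs in \cite[Ch.~4]{Demir}. Section~\ref{sec:robust} is included to make
the detection result self-contained, and we claim no novelty for it. It
concerns the transmit Wiener filter and its duality \cite{Joham}, and uses the
known device of absorbing the power constraint into the noise; see, e.g.,
\cite{Zhao}. No result of \cite{You} is used in our proofs.

\emph{Notations:}
We write $(\cdot)^T$, $(\cdot)^*$, and $(\cdot)^H$ for the transpose,
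conjugate, and conjugate transpose, and $\nf{\cdot}$ for the Frobenius norm.
The relation $\bA\succeq\bB$ means that $\bA-\bB$ is positive semidefinite.
For a zero-mean vector, $\cov{\bx}=\Ex{\bx\bx^H}$. A superscript $\circ$ marks
a quantity computed without pilot interference.

\emph{Outline:}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:train} states
the main theorem and its consequences. Section~\ref{sec:robust} recalls the
robust receiver and precoder, Section~\ref{sec:sched} treats the detection
criterion, and Section~\ref{sec:conc} concludes. The proofs are in the
appendices.

\section{Massive MIMO Channel Model}\label{sec:model}

A BS with $M$ antennas serves $K$ single-antenna UTs. The channels
$\bg_k\sim\mathcal{CN}(\bzero,\bR_k)$ are independent, and
$\bG=[\bg_1,\ldots,\bg_K]$. The covariance matrices $\bR_k\succeq\bzero$ are
known at the BS and are otherwise arbitrary. They need not be invertible or
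commute, and $M$ is any positive integer.

A PR pattern assigns to UT $k$ a pilot $\pi_k$, chosen from $\tau$ orthogonal
sequences of length $\tau$. The UTs that interfere with UT $k$ form the set
$\cI_k=\{\ell\ne k:\pi_\ell=\pi_k\}$. We call the pattern \emph{orthogonal} if
\begin{equation}\label{eq:orth}
 \tr{\bR_k\bR_\ell}=0\quad\text{for all $k$ and all $\ell\in\cI_k$}.
\end{equation}
This is the condition $\theta(\bR_k,\bR_\ell)=\pi/2$ of \cite{You}, where
$\cos\theta(\bA,\bB)=\tr{\bA\bB}/(\nf{\bA}\nf{\bB})$.

\section{PR for UL Channel Training}\label{sec:train}

Let $\rp>0$ be the training signal-to-noise ratio (SNR), and put
$s=1/(\rp\tau)$. Correlating with the pilot of UT $k$ gives
\begin{equation}\label{eq:obs}
 \by_k=\bz_k+\sum_{\ell\in\cI_k}\bg_\ell,\qquad
 \bz_k=\bg_k+\sqrt{s}\,\bn_{\pi_k},
\end{equation}
where the noise vectors $\bn_\pi\sim\mathcal{CN}(\bzero,\bI)$ are independent
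of each other and of the channels. Thus $\bz_k$ is what the BS would see
without pilot interference.

Recall the Wiener filter \cite{Kailath}. Let $\bx,\by$ have zero mean, let
$\cov{\by}$ be invertible, and put $\bA_\star=\Ex{\bx\by^H}\cov{\by}^{-1}$.
Then $\bx-\bA_\star\by$ is uncorrelated with $\by$, so
\begin{equation}\label{eq:wiener}
 \cov{\bx-\bA\by}\succeq\cov{\bx-\bA_\star\by}\quad\text{for every }\bA.
\end{equation}
For estimating $\bg_k$ from $\by_k$ and from $\bz_k$, the Wiener filters and
their error covariances are, respectively,
\begin{align}
 \bA_k&=\bR_k\bC_k^{-1}, & \bE_k&=\bR_k-\bA_k\bR_k,\\
 \bA_k^\circ&=\bR_k(\bR_k+s\bI)^{-1}, &
 \bE_k^\circ&=\bR_k-\bA_k^\circ\bR_k,
\end{align}
where $\bC_k=\bR_k+\sum_{\ell\in\cI_k}\bR_\ell+s\bI$. The minimum MSE (MMSE)
channel estimate is $\hg_k=\bA_k\by_k$. The MSE-CE and its interference-free
value are
\begin{equation}
 \ep=\sum_{k=1}^K\tr{\bE_k},\qquad \epo=\sum_{k=1}^K\tr{\bE_k^\circ}.
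\end{equation}
The latter does not depend on the pattern. We can now state the main theorem.

\begin{theorem}\label{th:ce}
Every PR pattern satisfies
\begin{equation}\label{eq:main}
 0\le\ep-\epo\le\frac{\rp\tau}{4}\sum_{k=1}^K\sum_{\ell\in\cI_k}
 \tr{\bR_k\bR_\ell}.
\end{equation}
In particular, every orthogonal pattern minimizes the MSE-CE, and its MSE-CE
equals $\epo$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ce}.
\end{IEEEproof}

The last sentence is \cite[Th.~1]{You}. The proof uses only second moments,
so it also covers linear MMSE estimation of non-Gaussian channels. The
equality case is as follows.

\begin{corol}\label{co:eq}
The following are equivalent:
(i) the pattern is orthogonal;
(ii) $\ep=\epo$;
(iii) $\bE_k=\bE_k^\circ$ and $\bA_k\bR_\ell=\bzero$ for all $k$ and all
$\ell\in\cI_k$.
\end{corol}
\begin{IEEEproof}
See Appendix~\ref{app:eq}.
\end{IEEEproof}

Because the argument tolerates inexact orthogonality, it applies directly to
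the physical model
\begin{equation}\label{eq:pas}
 \bR_k=\beta_k\int_{\cA_k}\bv(\theta)\bv^H(\theta)\,\mathsf{S}_k(\theta)
 \,\mathrm{d}\theta .
\end{equation}
Here $\beta_k>0$, the power angle spectrum $\mathsf{S}_k$ is a probability
density on a closed interval $\cA_k\subseteq[-\pi/2,\pi/2]$, and $\bv$ is the
array response. For the half-wavelength uniform linear array (ULA),
$[\bv(\theta)]_m=e^{-\jmath\pi(m-1)\sin\theta}$ with $\jmath=\sqrt{-1}$.

\begin{corol}\label{co:aoa}
For the ULA, suppose that $\cA_k$ and $\cA_\ell$ have disjoint interiors
whenever $\ell\in\cI_k$. Then $\ep/\epo\to1$ as $M\to\infty$ with all other
parameters fixed.
\end{corol}
\begin{IEEEproof}
See Appendix~\ref{app:aoa}.
\end{IEEEproof}

\begin{remark}
The corresponding statement in \cite[Cor.~1]{You} assumes only that
$\bv^H(\theta)\bv(\phi)/M\to0$ for $\theta\ne\phi$. That assumption alone does
not give $\ep/\epo\to1$. Take
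$[\bv(\theta)]_m=e^{-\jmath\pi m^{3/2}\sin\theta}$. The assumption holds
because $(\xi m^{3/2})_{m\ge1}$ is equidistributed modulo one for each real
$\xi\ne0$ \cite[Ch.~1, Sec.~3]{KN}. Let two UTs with $\beta_k=1$ share a pilot,
with $\sin\theta$ uniform on two disjoint intervals. Integration gives
$|[\bR_k]_{m,n}|=O(1/((m-n)\sqrt m))$ for $m>n$, so
$\nf{\bR_k-\bI}^2=O(\log M)$. Since $\bC_k\succeq s\bI$, it follows that
$\tr{\bE_k}/M\to1-1/(2+s)$, whereas $\tr{\bE_k^\circ}/M\to1-1/(1+s)$.
\end{remark}

\section{Robust UL/DL Data Transmissions}\label{sec:robust}

In this section, expectations are conditional on the pilot observations. The
estimation errors are uncorrelated with these observations and jointly
Gaussian with them, hence independent of them. With
$\hG=[\hg_1,\ldots,\hg_K]$, this gives
\begin{equation}\label{eq:cond}
 \Ex{\bG}=\hG,\qquad \Ex{\bG\bG^H}=\hG\hG^H+\sum_{k=1}^K\bE_k.
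\end{equation}
The data vector $\ba$ and the noise $\bn$ have zero mean and identity
covariance, and are independent of each other, of the channels, and of the
pilot observations.

At SNR $\rho$, a UL receiver $\bW$ estimates $\ba$ by
$\bW^T(\bG\ba+\bn/\sqrt\rho)$. A DL precoder $\bB$ with $\nf{\bB}^2\le K$ and a
real gain $\alpha$ produce the estimate $\alpha(\bG^T\bB\ba+\bn/\sqrt\rho)$.
The respective values of the MSE-SD are
\begin{align}
 \epsilon^{\mathrm u}_\rho(\bW)
  &=\Ex{\nf{\bW^T\bG-\bI}^2}+\nf{\bW}^2/\rho,\label{eq:ul}\\
 \epsilon^{\mathrm d}_\rho(\bB,\alpha)
  &=\Ex{\nf{\alpha\bG^T\bB-\bI}^2}+\alpha^2K/\rho.\label{eq:dl}
\end{align}

\begin{theorem}\label{th:robust}
Let $\rho>0$ and $\bN=\sum_k\bE_k+\bI/\rho$. Both \eqref{eq:ul} and
\eqref{eq:dl} have the minimum value
\begin{equation}\label{eq:mmse}
 \epsilon^{\min}_\rho=\tr{(\bI+\hG^H\bN^{-1}\hG)^{-1}}.
\end{equation}
It is attained at $\bW_\star=[(\hG\hG^H+\bN)^{-1}\hG]^*$ and at
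$\alpha=\nf{\bW_\star}/\sqrt K$, $\bB=\bW_\star/\alpha$, respectively. If
$\hG=\bzero$, take $\bB=\bzero$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:robust}.
\end{IEEEproof}

Taking $\rho$ to be the UL SNR $\ru$ or the DL SNR $\rd$ recovers
\cite[Ths.~2 and 3]{You}.

\section{Pilot Scheduling}\label{sec:sched}

\subsection{MMSE-CE Criterion}

The inner products $\tr{\bR_k\bR_\ell}$, suitably normalized, drive the greedy
scheduler of \cite{You} and more recent schemes such as \cite{Moh}.
Theorem~\ref{th:ce} turns them into a guarantee: the MSE-CE of any pattern
exceeds that of the best pattern by at most the right side of \eqref{eq:main}.

\subsection{MMSE-SD Criterion}

Let both links have SNR $\rho=\rt$, and let expectations again be
unconditional. Put $\bOm=\Ex{\hG^H\bN^{-1}\hG}\succeq\bzero$. Estimates from
different pilots are independent. For $\pi_i=\pi_j$, we have
$\Ex{\hg_j\hg_i^H}=\bA_j\bC_i\bA_i^H=\bA_j\bR_i$. Therefore
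\begin{equation}\label{eq:omega}
 [\bOm]_{i,j}=\begin{cases}
 \tr{\bN^{-1}\bA_j\bR_i},&\pi_i=\pi_j,\\ 0,&\pi_i\ne\pi_j.\end{cases}
\end{equation}
The scheduling objective of \cite{You} is $\ealb=\tr{(\bI+\bOm)^{-1}}$. Define
the pattern-independent quantities $\bN^\circ=\sum_k\bE_k^\circ+\bI/\rt$ and
\begin{equation}
 \omega_i=\tr{(\bN^\circ)^{-1}(\bR_i-\bE_i^\circ)},\qquad
 \eto=\sum_{i=1}^K\frac1{1+\omega_i}.
\end{equation}

\begin{theorem}\label{th:sd}
Every PR pattern satisfies
\begin{equation}
 \Ex{\epsilon^{\min}_{\rt}}\ge\ealb\ge\eto,
\end{equation}
and $\ealb=\eto$ if and only if the pattern is orthogonal.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sd}.
\end{IEEEproof}

This contains \cite[Lemma~2 and Th.~4]{You} and adds the converse. The proof
also supplies the inequality $[\bOm]_{i,i}\le\omega_i$ for arbitrary patterns,
which minimality requires and which is left implicit in \cite{You}. As there,
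the quantity minimized is the bound $\ealb$, and not the exact average MSE-SD.

\section{Conclusion}\label{sec:conc}

We proved the optimality of orthogonal PR by exchanging two Wiener filters.
The exchange bounds the cost of pilot interference from both sides. The upper
bound vanishes under orthogonality and remains useful without it. The lower
bound gives the converse, and shows that the estimation and detection
criteria reach their interference-free values at exactly the same patterns.

\appendices

\section{Proof of Theorem~\ref{th:ce}}\label{app:ce}

The interferers in \eqref{eq:obs} have zero mean and are independent of each
other and of $(\bg_k,\bz_k)$. So for every matrix $\bA$,
\begin{equation*}
 \cov{\bg_k-\bA\by_k}=\cov{\bg_k-\bA\bz_k}
 +\sum_{\ell\in\cI_k}\bA\bR_\ell\bA^H.
\end{equation*}
By \eqref{eq:wiener}, the first covariance has least value $\bE_k$, at
$\bA=\bA_k$, and the second has least value $\bE_k^\circ$, at
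$\bA=\bA_k^\circ$. Substituting these two filters in turn gives
\begin{equation}\label{eq:sand}
 \sum_{\ell\in\cI_k}\bA_k\bR_\ell\bA_k^H\preceq\bE_k-\bE_k^\circ
 \preceq\sum_{\ell\in\cI_k}\bA_k^\circ\bR_\ell\bA_k^\circ.
\end{equation}
Each eigenvalue $\lambda$ of $\bR_k$ satisfies
$\lambda^2/(\lambda+s)^2\le\lambda/(4s)$, so
$(\bA_k^\circ)^2\preceq\bR_k/(4s)$. Taking traces in \eqref{eq:sand} and
summing over $k$ gives \eqref{eq:main}. \hfill\IEEEQED

\section{Proof of Corollary~\ref{co:eq}}\label{app:eq}

Theorem~\ref{th:ce} shows that (i) implies (ii).

Under (ii), the positive semidefinite matrices $\bE_k-\bE_k^\circ$ have total
trace zero, so they vanish. The left side of \eqref{eq:sand} then has trace
$\sum_{\ell\in\cI_k}\nf{\bA_k\bR_\ell^{1/2}}^2=0$, which gives (iii).

Under (iii), $\bR_k=\bA_k\bC_k=\bA_k(\bR_k+s\bI)$, so $\bA_k=\bA_k^\circ$.
Hence $\bR_k\bR_\ell=(\bR_k+s\bI)\bA_k\bR_\ell=\bzero$ for $\ell\in\cI_k$,
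which gives (i). \hfill\IEEEQED

\section{Proof of Corollary~\ref{co:aoa}}\label{app:aoa}

By \eqref{eq:sand} and \eqref{eq:pas},
\begin{equation*}
 0\le\frac{\ep-\epo}{M}\le\sum_k\sum_{\ell\in\cI_k}\beta_\ell
 \int_{\cA_\ell}\frac{\|\bA_k^\circ\bv(\theta)\|^2}{M}\,
 \mathsf{S}_\ell(\theta)\,\mathrm{d}\theta .
\end{equation*}
The fraction in the integrand is at most one, since
$\bzero\preceq\bA_k^\circ\preceq\bI$. Fix $\theta$ in the interior of
$\cA_\ell$. Then $0<|\sin\theta-\sin\phi|<2$ for all $\phi$ in the compact set
$\cA_k$. Summing the geometric series $\bv^H(\theta)\bv(\phi)$ gives
\begin{align*}
 4s\|\bA_k^\circ\bv(\theta)\|^2&\le\bv^H(\theta)\bR_k\bv(\theta)\\
 &\le\max_{\phi\in\cA_k}
 \frac{\beta_k}{\sin^2\!\big(\tfrac\pi2(\sin\theta-\sin\phi)\big)},
\end{align*}
which is finite and independent of $M$. By dominated convergence,
$\ep-\epo=o(M)$.

It remains to bound $\epo$ below. Replace $\beta_k\mathsf{S}_k(\theta)$ in
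\eqref{eq:pas} by $\min\{\beta_k\mathsf{S}_k(\theta),\frac12\cos\theta\}$, and
call the result $\bR_k'$. Then $\bR_k'\preceq\bR_k$, and $\tr{\bR_k'}=c_kM$
with $c_k>0$ independent of $M$. Also $\bR_k'\preceq\bI$, because
$\frac12\int_{-\pi/2}^{\pi/2}\bv\bv^H\cos\theta\,\mathrm{d}\theta=\bI$. The
ordered eigenvalues thus satisfy $\lambda_m'\le\min\{\lambda_m,1\}$, and
\begin{equation*}
 \tr{\bE_k^\circ}=\sum_m\frac{s\lambda_m}{\lambda_m+s}
 \ge\sum_m\frac{s\lambda_m'}{1+s}=\frac{sc_kM}{1+s}.
\end{equation*}
Hence $\ep/\epo\to1$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:robust}}\label{app:robust}

By \eqref{eq:cond}, the UL observation $\by=\bG\ba+\bn/\sqrt\rho$ has
covariance $\bP=\hG\hG^H+\bN$, and $\Ex{\ba\by^H}=\hG^H$. By \eqref{eq:wiener},
the best receiver is $\bW_\star^T=\hG^H\bP^{-1}$, with error covariance
$\bI-\hG^H\bP^{-1}\hG$. Multiplying this matrix by $\bI+\hG^H\bN^{-1}\hG$ gives
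$\bI$, which proves \eqref{eq:mmse} for the UL.

Transposition preserves the Frobenius norm, so
\begin{equation*}
 \epsilon^{\mathrm d}_\rho(\bB,\alpha)
 =\epsilon^{\mathrm u}_\rho(\alpha\bB)+\alpha^2\big(K-\nf{\bB}^2\big)/\rho
 \ge\epsilon^{\min}_\rho
\end{equation*}
for every feasible $(\bB,\alpha)$. The stated pair has $\alpha\bB=\bW_\star$
and makes the second term zero, so it attains equality. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:sd}}\label{app:sd}

For positive definite $\bX$ and Hermitian $\bU$, expanding
$(\bU-\bX^{-1})\bX(\bU-\bX^{-1})\succeq\bzero$ gives the familiar inequality
\begin{equation}\label{eq:tan}
 \bX^{-1}\succeq2\bU-\bU\bX\bU.
\end{equation}
Take $\bX=\bI+\hG^H\bN^{-1}\hG$ and $\bU=(\bI+\bOm)^{-1}$. Taking expectations
and traces gives $\Ex{\epsilon^{\min}_{\rt}}\ge\ealb$.

By \eqref{eq:sand}, $\bN\succeq\bN^\circ$. Hence
$(\bN^\circ)^{-1}\succeq\bN^{-1}$, by \eqref{eq:tan} with $\bX=\bN^\circ$ and
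$\bU=\bN^{-1}$. Since $\bA_i\bR_i=\bR_i-\bE_i\succeq\bzero$, it follows from
\eqref{eq:omega} that
\begin{equation}\label{eq:diag}
 \omega_i-[\bOm]_{i,i}\ge\tr{(\bN^\circ)^{-1}(\bE_i-\bE_i^\circ)}\ge0.
\end{equation}
Now take $\bX=\bI+\bOm$ in \eqref{eq:tan}, with $\bU$ diagonal and
$[\bU]_{i,i}=1/(1+\omega_i)$. The trace gives
\begin{equation}\label{eq:gap}
 \ealb\ge\eto+\sum_{i=1}^K\frac{\omega_i-[\bOm]_{i,i}}{(1+\omega_i)^2}\ge\eto.
\end{equation}

If the pattern is orthogonal, Corollary~\ref{co:eq}(iii) and \eqref{eq:omega}
give $\bOm=\mathrm{diag}\{\omega_1,\ldots,\omega_K\}$, so $\ealb=\eto$.
Conversely, if $\ealb=\eto$, then \eqref{eq:diag} and \eqref{eq:gap} force
$\bE_i=\bE_i^\circ$ for all $i$. Then $\ep=\epo$, and the pattern is orthogonal
by Corollary~\ref{co:eq}. \hfill\IEEEQED

\end{document}
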